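\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\sgn{{\rm sgn\,}}
\def\cA{{\cal A}}
\def\cH{{\cal H}}
\def\cT{{\cal T}}
\begin{document}
\tolerance=5000

\hfill
\begin{minipage}{3.5cm}
Preprint\\
Claude. Autonomous unpublished manuscript
\end{minipage}

\begin{center}
{\large\bf Three-loop vacuum energy for the supersymmetric twisted
D2-brane in constant electromagnetic field}

\vspace{1cm}
{\bf ABSTRACT}
\end{center}

We obtain the vacuum energy of the supersymmetric D2-brane through three loops, for any flat torus, any spin structure and any constant electric and magnetic fields. The corrections are finite and vanish for periodic fermions. For a single antiperiodic circle the three-loop coefficient reduces to zeta values and one Euler sum. We also show that the one-loop minimum reported earlier in an electric field does not exist, and that the one in a magnetic field lies outside the range of the loop expansion.

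\medskip\noindent
PACS: 11.25.Uv, 11.25.Yb, 04.50.-h

\vspace{1cm}

The vacuum energy of a wrapped brane gives a first test of whether its background can be a ground state. On a torus with periodic fermions the one-loop correction cancels, both for the $D=11$ supermembrane \cite{DI} and for the D-brane in a constant field \cite{KN} (the bosonic D-brane is treated in \cite{NO}). Antiperiodic fermions spoil the cancellation. Bytsenko, Gon\c calves, Nojiri and Odintsov \cite{BGNO} found the one-loop potential of such a twisted D2-brane on a square torus with either a magnetic or an electric field. They reported a stable minimum in the radius in both cases. Related one-loop results at non-zero temperature are given in \cite{Ru,GH}.

As far as we know, higher orders have been computed only at zero field. Recently Tseytlin and Wang \cite{TW} obtained the two-loop energy of the twisted supermembrane on a rectangular torus, and the three-loop energy of the \emph{bosonic} membrane on a cylinder. They left the three-loop term of the supermembrane open, for periodic as well as antiperiodic fermions.

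In this letter we find that term for every flat torus, Eq.~(\ref{M3}), and evaluate it on the cylinder, Eq.~(\ref{cyl}). Together with Eq.~(\ref{V}) it gives the three-loop potential of the D2-brane in an arbitrary constant field. We then return to the question of stability. As in \cite{BGNO,TW}, the brane is a probe and no higher-derivative terms are added to its action.

The Euclidean $\kappa$-symmetric action and the effective potential are
\be\label{SD}
S_D=k\int_0^T\! d\zeta^0\!\int\! d^2\zeta\,\sqrt{\det(\Pi_i\cdot\Pi_j+{\cal F}_{ij})}+S_{WZ},
\qquad V=-\lim_{T\to\infty}\frac1T\ln\int e^{-S_D}.
\ee
Here $\Pi_i$ and ${\cal F}$ are the supersymmetric completions of $\partial_iX$ and of the field strength $F$. The coordinates $\zeta^1,\zeta^2$ have period 1, and the torus has a constant metric $g_{ab}$. The background field is $F_{12}=h$, $F_{0a}=e_a$. As in \cite{BGNO} we take $e_a$ real; a Lorentzian electric field corresponds to imaginary $e_a$. Bosonic fluctuations are periodic, while fermions acquire the sign $(-1)^{2{\rm g}_a}$ around the $a$-th cycle, with ${\rm g}_a=0$ or $\frac12$.

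We expand in $1/k$. Tensor and spinor algebra is done in three dimensions, and the number of non-compact directions is continued analytically. Sum-integrals of polynomials, such as $\delta(0)$, then vanish.

Let us first reduce the problem to zero field. We use the following form of D2--M2 duality \cite{To,APPS}. In the supermembrane action \cite{BST}, replace the differential $dY$ of the eleventh coordinate by an independent one-form $v$, and add $ik\int v\wedge F$. Eliminating $v$ by its algebraic field equation gives (\ref{SD}), including the fermions and $S_{WZ}$. Since $\delta(0)=0$, this elimination is exact in perturbation theory.

If we integrate over the periodic gauge potential instead, we get $dv=0$. Thus $v=dY-iw_id\zeta^i$ with periodic $Y$ and constant $w_i$. For given $w_i$ this is a flat supermembrane, rotated in eleven dimensions, whose torus has the metric
\[
\tilde g_{ab}=g_{ab}-w_aw_b .
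\]
Its proper length orthogonal to the torus is $T[1-w_0^2/(1-w^2)]^{1/2}$, where $w^2=g^{ab}w_aw_b$. Let $M(\tilde g)$ be the quantum energy of this twisted membrane at rest. The effective action per unit $T$ is
\[
M(\tilde g)\left[1-\frac{w_0^2}{1-w^2}\right]^{1/2}+k\,(hw_0+\epsilon^{ab}e_aw_b).
\]
For $T\to\infty$ the integral over $w_i$ is given by its saddle point. Eliminating $w_0$, we find
\be\label{V}
V=\mathop{\rm ext}_{w_1,w_2}\left\{\cH+k\,\epsilon^{ab}e_aw_b\right\},\qquad
\cH=\sqrt{M(\tilde g)^2+k^2h^2(1-w^2)} .
\ee

To make (\ref{V}) explicit, put $\cA=\sqrt{\det\tilde g}$ and
\[
M=k\cA+M_1+M_2/k+M_3/k^2+\dots,
\]
and expand $\cH=k\cH_0+\cH_1+\dots$ and $V=kV_0+V_1+\dots$ in the same way. Then
\begin{gather*}
\cH_0=\sqrt{(\det g+h^2)(1-w^2)},\qquad \cH_1=\frac{\cA M_1}{\cH_0},\\
\cH_2=\frac{2\cA M_2+M_1^2-\cH_1^2}{2\cH_0},\qquad
\cH_3=\frac{\cA M_3+M_1M_2-\cH_1\cH_2}{\cH_0}.
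\end{gather*}
The classical saddle is $w_a=g_{ab}\epsilon^{cb}e_c/V_0$, with $V_0^2=(1+g^{ab}e_ae_b)\det g+h^2$. Evaluate $\xi=-(\partial_w^2\cH_0)^{-1}\partial_w\cH_1$ there, and let $\partial_\xi$ be the derivative along this constant vector. Expansion about the saddle gives
\be\label{Vn}
V_1=\cH_1,\quad V_2=\cH_2+\tfrac12\partial_\xi\cH_1,\quad
V_3=\cH_3+\partial_\xi\cH_2+\tfrac12\partial_\xi^2\cH_1+\tfrac16\partial_\xi^3\cH_0 .
\ee

It remains to calculate $M$. We set $k=1$ and use orthonormal coordinates on the world volume ${\bf R}^3/\Lambda$. Choose $\Gamma_a=\sigma_a\otimes\rho_9$ and $\Gamma_I=1\otimes\rho_I$, and impose the static gauge and $\rho_9\theta=\theta$, as in \cite{ST,TW}. There remain eight scalars $X^I$ and eight two-component Majorana fermions $\psi$. Define the $3\times3$ matrices
\[
m_{il}=\partial_iX^I\partial_lX^I,\qquad j_{ai}=\tfrac12\bar\psi\sigma_a\partial_i\psi,\qquad E=1+\tfrac12j .
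\]
Then $\Pi_i^a=E_{ai}$ and $\Pi_i^I=\partial_iX^I$. In the Wess--Zumino term the $\Gamma_{aI}$ part vanishes, and the three terms with $\Gamma_{ab}=i\epsilon_{abc}\sigma_c$ add up to $\det E-1$. Therefore
\be\label{L}
L=\sqrt{\det(E^TE+m)}+\det E-1+L_\epsilon,\qquad
L_\epsilon=-\frac i8\epsilon^{iln}\,\bar\psi\rho_{IJ}\partial_i\psi\,\partial_lX^I\partial_nX^J .
\ee
The same structure is known for membranes in lower dimensions \cite{BK}. With $[\,\cdot\,]$ denoting the trace of a matrix, the quartic and sextic terms are
\begin{align*}
L_4={}&\tfrac18[m]^2-\tfrac14[m^2]+\tfrac14[m][j]-\tfrac12[mj]+\tfrac14([j]^2-[j^2])+L_\epsilon,\\
L_6={}&\tfrac1{48}[m]^3-\tfrac18[m][m^2]+\tfrac16[m^3]
+\tfrac1{16}[j]([m]^2-2[m^2])-\tfrac14[m][mj]+\tfrac12[m^2j]\\
&+\tfrac1{16}[m]([j]^2-[j^2])-\tfrac14[j][mj]+\tfrac14[mj^2]+\tfrac18[mjj^T]+\tfrac14\det j .
\end{align*}

Let $\int_B$ and $\int_F$ be the momentum sum-integrals per unit volume for periodic and twisted fields. Split $\Lambda$ into the vectors $\Lambda_+$ along which the fermions are periodic and the vectors $\Lambda_-$ along which they are antiperiodic. The periodic and twisted Green functions of $-\Box$ are $G_++G_-$ and $G_+-G_-$, where
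\[
G_\pm(x)=\sum_{\ell\in\Lambda_\pm}\frac1{4\pi|x+\ell|}.
\]
Only second derivatives of these sums enter the result, and those converge absolutely. The tensors $b_{il}=\int_Bq_iq_l/q^2$ and $f_{il}=\int_Fq_iq_l/q^2$ are traceless. With $\hat\ell=\ell/|\ell|$ we put
\be\label{H}
H_{il}=8(b-f)_{il}=\frac4\pi\sum_{\ell\in\Lambda_-}\frac{\delta_{il}-3\hat\ell_i\hat\ell_l}{|\ell|^3}.
\ee

At coincident points, contractions that are odd in the momentum vanish. Wick's theorem gives
\begin{gather*}
\langle m\rangle=8b,\qquad \langle[m]m\rangle=16b^2,\qquad\langle m^2\rangle=72b^2,\qquad\langle j\rangle=-8f,\\
\langle[m]^3\rangle=64[b^3],\qquad\langle[m][m^2]\rangle=288[b^3],\qquad\langle[m^3]\rangle=736[b^3],\\
\langle j_{ai}j_{cl}\rangle=60f_{ai}f_{cl}-4f_{al}f_{ci}+4\delta_{ac}(f^2)_{il},\qquad
\langle\det j\rangle=(-512+8)\det f .
\end{gather*}
In the last formula $\det f=\frac13[f^3]$, and the term $8$ is the single-trace contraction, for which $\epsilon^{abc}\epsilon^{lmn}{\rm tr}(\sigma_a\sigma_l\sigma_b\sigma_m\sigma_c\sigma_n)=-24$. The one-loop density is $4(\int_B-\int_F)\ln q^2$ and the two-loop density is $\langle L_4\rangle$. This reproduces the known terms
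\be\label{M12}
M_1=-\frac{4\cA}\pi\sum_{\ell\in\Lambda_-}|\ell|^{-3},\qquad M_2=-\frac\cA4[H^2].
\ee

At three loops the density is $\langle L_6\rangle-\frac12\int d^3x\langle L_4(x)L_4(0)\rangle_c$. The first term is
\be\label{six}
\langle L_6\rangle=88[b^3]-256[b^2f]+184[bf^2]-42[f^3].
\ee
In the second term the vertices are joined by two lines or by four. A single self-contraction of $L_4$ gives the quadratic vertex $-\frac12[H(m+j)]$. The graphs with two lines are thus the part of
$4\int_B\ln(q^2-qHq)-4\int_F\ln|q-\frac12Hq|^2$ of second order in $H$, namely
\be\label{chain}
-2\Big(\int_B-\int_F\Big)\frac{(qHq)^2}{q^4}-64[b^2f]+128[bf^2]-64[f^3].
\ee

The graphs with four lines have the form $\int n/(q_1^2q_2^2q_3^2q_4^2)$, where $\sum q_i=0$ and $n$ is a polynomial of degree eight. Write
\begin{gather*}
(il)=q_i\cdot q_l,\qquad s_{il}=(q_i+q_l)^2,\qquad \tau_{il}=q_iq_l^T+q_lq_i^T-(il),\\
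r=q_3-q_4,\qquad r'=q_1-q_2 .
\end{gather*}
The four-scalar vertex is $\delta_{IJ}\delta_{KL}v_1$ plus two permutations, with $v_1=(12)(34)-(13)(24)-(14)(23)$. Hence
\[
n_{BBBB}=-\tfrac1{48}\Big\{56\sum v_i^2+8\Big(\sum v_i\Big)^2\Big\}.
\]
For scalars $1,2$ and fermions $3,4$ there is one spinor trace. With $W=\tau_{12}r$ it gives
\[
n_{BBFF}=(34)W^2-2(q_3\cdot W)(q_4\cdot W)-28\,(34)\det(q_1,q_2,q_3)^2 .
\]
The last term comes from two vertices $L_\epsilon$, which do not interfere with the flavour-singlet vertex.

We shall need the four-fermion numerator only for null $q_1,q_2,q_3$. Put $a_1=(23)$, $a_2=(13)$, $a_3=(12)$, and introduce spinors $\sigma\cdot q_i\propto\lambda_i\lambda_i$, normalized so that $\langle12\rangle^2=a_3$, and cyclically. The flavour pairing $12|34$ couples $\psi_4$ to
\[
\chi_3=\langle23\rangle\langle31\rangle\big(\langle31\rangle\lambda_1+\langle23\rangle\lambda_2\big).
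\]
The other pairings follow by cyclic permutation. By the Schouten identity, $\chi=\sum\chi_i=-(\langle23\rangle^3\lambda_1+{\rm cyclic})$. Closing the fourth line gives $\|\chi\|\equiv\sum_{i\le3}\langle\chi\lambda_i\rangle^2$, so
\begin{gather*}
n_{FFFF}=\tfrac1{48}\Big\{56\sum\|\chi_i\|+8\|\chi\|\Big\},\\
\|\chi_3\|=a_1a_2\{(a_1-a_2)^2+a_3(a_1+a_2)\},\qquad \|\chi\|=\sum_{i<l}a_ia_l(a_i-a_l)^2 .
\end{gather*}
The normalization is fixed by the graph with two spinor traces. Before symmetrization its numerator is $-\frac14(r\tau_{12}r)(r'\tau_{34}r')=4\|\chi_3\|$.

We now reduce the three graphs to a single integral. Let $c_1,c_2,c_3$ be the elementary symmetric polynomials in the $a_i$. For null $q_1,q_2,q_3$ we have $q_4^2=2c_1$ and $\det(q_1,q_2,q_3)^2=2c_3$, and the numerators take the values in the second column:
\be\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
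\text{lines }1234&n&\nu&\text{remainder}\\ \hline
BBBB&-\frac{16}3c_2^2+\frac{28}3c_1c_3&4&8[b^3]\\
BBFF&32a_1^2a_2^2+64c_3(a_1+a_2)&32&32[b^2f]\\
FFBB&-8a_1a_2(a_1-a_2)^2-56c_3a_3&-24&-24[bf^2]\\
FFFF&\frac43\sum_{i<l}a_ia_l(a_i-a_l)^2+\frac73c_1c_3&5&10[f^3]
\end{array}
\ee
The two middle rows describe the same graph with different lines off shell. At $c_1=0$ the first and last rows equal $\bar n=-\frac16(s_{12}^4+s_{13}^4+s_{23}^4)$, and the middle rows equal $\bar n=s_{13}^4+s_{23}^4-s_{12}^4$.

Consequently each term of $n-\bar n$ contains some $q_i^2$. Terms with two different factors $q_i^2q_l^2$ leave a sum-integral of a polynomial and vanish. It is therefore enough to take one line off shell at a time. For line 4 we obtain the cubic $(n-\bar n)/2c_1$, integrated with three independent propagators. Only the monomial $a_1a_2a_3$ is even in each momentum, and it gives the trace of three tensors $b$ or $f$.

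The coefficient of this monomial in $(n-\bar n)/c_1$ is $\nu=\frac13(n_{211}-n_{22})$. Here $n_{211}$ and $n_{22}$ are the sums of the coefficients in $n$ of the monomials of types $a_1^2a_2a_3$ and $a_1^2a_2^2$. Multiplying $\nu/2$ by the numbers $4,2,2,4$ of equivalent lines gives the last column of (\ref{tab}).

The cubic traces in (\ref{six}), (\ref{chain}) and (\ref{tab}) add up to
\be\label{cube}
96[b^3]-288[b^2f]+288[bf^2]-96[f^3]=\tfrac3{16}[H^3].
\ee
The four coefficients were computed independently, so the appearance of a perfect cube is a strong check. The integrals with numerators $\bar n$ combine as well. In position space $s_{12}$ acts as $-\Box$ on the product of lines 1 and 2. With $G_{B,F}=G_+\pm G_-$, their sum is
\be\label{ball}
-\frac12\int_{{\bf R}^3/\Lambda}\Big\{\big(\Box^2(G_B^2+G_F^2)\big)^2-4\big(\Box^2(G_BG_F)\big)^2\Big\}
=-8\int_{{\bf R}^3/\Lambda}\Box^2(G_+^2)\,\Box^2(G_-^2).
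\ee

We make this integral convergent by subtraction in position space, in the manner of \cite{AZ}. Away from lattice points, $\Box^2(G_\pm^2)=4\varrho_\pm$ with $\varrho_\pm=\sum_{i,l}(\partial_i\partial_lG_\pm)^2$. Near $x=0$, both $G_-$ and $G_+-1/(4\pi|x|)$ are even harmonic functions. In particular $\Box\varrho_-(0)=2|\partial^3G_-(0)|^2=0$. The local term proportional to $\Box\delta(x)$ in $\Box^2(G_+^2)$ therefore drops out. After angular averaging, the only divergence comes from $3\varrho_-(0)/(8\pi^2|x|^6)$. It is a pure power, which the regularization removes. Thus (\ref{ball}) equals $-128I$, where
\be\label{I}
I=\lim_{\delta\to0}\left\{\int_{{\bf R}^3/\Lambda,\ |x|>\delta}\varrho_+\varrho_-\,d^3x-\frac{\varrho_-(0)}{2\pi\delta^3}\right\}.
\ee

The Fourier transform of $q^{-4}$ is $-|x|/8\pi$. The first term of (\ref{chain}) is therefore
\[
-\frac1{2\pi}\sum_{\ell\in\Lambda_-}\frac{2[H^2]-12\hat\ell H^2\hat\ell+15(\hat\ell H\hat\ell)^2}{|\ell|^3}.
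\]
We eliminate $\hat\ell H^2\hat\ell$ with (\ref{H}) and add (\ref{cube}) and (\ref{ball}). The result is
\be\label{M3}
\boxed{\ \frac{M_3}{\cA}=-\frac5{16}[H^3]-\frac1{2\pi}\sum_{\ell\in\Lambda_-}\frac{15(\hat\ell H\hat\ell)^2-2[H^2]}{|\ell|^3}-128\,I\ }
\ee
A different continuation of the numerator algebra could change (\ref{M3}) only through a pole. One-loop subgraphs have no poles in three dimensions. The pole of a two-loop subgraph is proportional to $(q^2)^4$, which cancels the last propagator and integrates to zero.

Equations (\ref{Vn}), (\ref{M12}) and (\ref{M3}) give the three-loop potential. For periodic fermions $\Lambda_-$ is empty, so $V_1=V_2=V_3=0$ in every constant field. At zero field this confirms, at three loops, the non-renormalization expected in \cite{TW}.

Let us turn to examples. The first is the cylinder with one antiperiodic circle of length $L$, for which $\Lambda$ has rank one. Set $L=1$ and $t_n=(1-2^{-n})\zeta(n)$. Then $H=(8t_3/\pi)\,{\rm diag}(1,1,-2)$, and the first two terms of (\ref{M3}) give $-\frac{33}8(8t_3/\pi)^3$. Expanding (\ref{ball}) in images, we have
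\[
128I=4\sum K,\qquad K=\int_{{\bf R}^3}\Box^2(G_1G_2)\,\Box^2(G_3G_4).
\]
Here $G_i$ is the Coulomb potential of the point $z_i$ on the axis, with $z_1=0$, $z_2$ even and $z_3,z_4$ odd. With $z_{il}=z_i-z_l$, the sum runs over odd integers
\[
A=z_{13},\quad B=z_{14},\quad C=z_{23},\quad D=z_{24},\qquad A+D=B+C\equiv N .
\]
Only the local terms discussed above fail to be absolutely summable. They fall like $1/|z_{12}|$ or $1/|z_{34}|$ and cancel by reflection symmetry. We insert a factor $e^{-\varepsilon\max|z_{il}|}$ and write $t_1=\sum_{n\ {\rm odd}}e^{-\varepsilon n}/n$, which must cancel. Since $G_i^2$ is locally integrable, $K$ is continuous at $z_{12}=0$ and at $z_{34}=0$. We may thus compute it for distinct points.

Insert $G_i=\int d^2q\,e^{iq\cdot x_\perp-|q||z-z_i|}/(8\pi^2|q|)$ and integrate over $z$. This gives one boundary term at each $z_i$, in which line $i$ has the propagator $1/q_i^2$ and the other three lines are null. The poles cancel between neighbouring terms, so we may take principal values.

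For $i=4$ put $p_4=z_{14}z_{24}z_{34}$ and $\varsigma_4=\sgn p_4$. Let $(|q_l|,\phi_l)$ be polar coordinates for the transverse part of $q_l\,\sgn z_{l4}$. The measure of line $l$ is $1/(4\pi|z_{l4}|)$ times a standard Gaussian in the vector $\sqrt{2|z_{l4}q_l|}\,(\cos\frac{\phi_l}2,\sin\frac{\phi_l}2)$. If $U_1,U_2,U_3$ are the $2\times2$ minors of these three vectors, then $s_{12}=-U_3^2/(z_{14}z_{24})$, and cyclically. The vector $U$ is isotropic, with $\langle|U|^6\rangle=7!$. The term $i=4$ is therefore
\[
-\frac{7!\,\varsigma_4}{(4\pi)^3(z_{14}z_{24})^4}
\left\langle\frac{\hat U_3^8}{\sum_lz_{l4}\hat U_l^2}\right\rangle_{S^2}.
\]
Exponentiating the denominator turns the average into
\[
\tfrac12\,{\rm Re}\int_0^{i\infty}d\eta\,(1+\eta z_{14})^{-1/2}(1+\eta z_{24})^{-1/2}(1+\eta z_{34})^{-9/2}.
\]
The substitution $z=z_4-1/\eta$ now gives
\be\label{J}
K=-\frac{7!\,J_4}{2(4\pi)^3},\qquad
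J_n=\sum_i\varsigma_i\,{\rm Re}\int_{i\infty}^{z_i}\varphi_i^n\frac{dz}y,\qquad
\varphi_4=\frac{z-z_4}{(z-z_3)z_{14}z_{24}} .
\ee
Here $y^2=\prod(z-z_l)$ and $y\sim z^2$. The other $\varphi_i$, $p_i$, $\varsigma_i$ follow from the permutations that preserve the pairing $12|34$. We write $\bar\imath$ for the partner of $i$.

The elliptic parts of (\ref{J}) cancel. In increasing order of the $z_i$, the signs $\varsigma_i$ are $+,-,+,-$. Also, $y$ is imaginary between the first two points and between the last two. Hence any real polynomial times $dz/y$ that is common to all $i$ contributes zero. Put $P=AD$ and $Q=BC$. The identity
\[
PQ\,\varphi_i\frac{dz}y+2\,d\frac y{z-z_{\bar\imath}}=\Big(2z^2-z\sum z_l+z_1z_2+z_3z_4\Big)\frac{dz}y
\]
then shows that
\[
J_0=0,\qquad J_1=\frac2{PQ}\sum_i\varsigma_iz_{\bar\imath}.
\]
In the variable $x=1/\varphi_i$ one has $dz/y=dx/Y$, with $Y^2=x(x-P)(x-Q)$. Integrating $d(Y/x^n)$ gives, for $n\ge2$,
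\[
(2n-1)PQJ_n=(2n-2)(P+Q)J_{n-1}-(2n-3)J_{n-2}+2\sum_i|p_i|\,\varphi_i(\infty)^n .
\]

Three steps of this recursion give $K$. If $PQ<0$, orient the axis so that $N>0$. If $PQ>0$, label the points so that $B-C$ is the median of $|A-D|$, $|B-C|$ and $|N|$. In these two cases, respectively,
\begin{align*}
\frac{4\pi^3}3K&=\frac{15N^7-42(P+Q)N^5+140PQN^3}{P^4Q^4}=\Phi_A+\Phi_B+\Phi_C+\Phi_D,\\
\frac{4\pi^3}3K&=\frac{C-B}{P^4Q^4}\Big\{15N^6-(42P+12Q)N^4+(56P+6Q)QN^2\\
&\hspace{3.5cm}+(28P+48Q)Q^2\Big\}=2(\Phi_B-\Phi_C).
\end{align*}
The right-hand sides are partial fraction expansions, with $\Phi_B=\Phi(B;A,D)$, $\Phi_C=\Phi(C;A,D)$, $\Phi_A=\Phi(A;B,C)$, $\Phi_D=\Phi(D;B,C)$ and
\begin{multline*}
A^4D^4\,\Phi(B;A,D)=\frac{24}B+\frac{12(A+D)}{B^2}+\frac{9A^2+4AD+9D^2}{B^3}\\
+\frac{15(A^3+D^3)+3AD(A+D)}{2B^4}.
\end{multline*}
By symmetry the four $\Phi$'s contribute equally to $\sum K$. Collecting the coefficient of $\Phi_B$, we get $128I=3S/\pi^3$ with
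\begin{multline}\label{S}
S=8\sum_{B>0}\sum_{A,D}\sgn(AD)\,\Phi_B\Big\{\tfrac12(\sgn A+\sgn D)\\
-2\vartheta(A-B)-2\vartheta(D-B)+\vartheta(A+D-B)\Big\}.
\end{multline}
Here $\vartheta$ is the step function, with $\vartheta(0)=\frac12$.

From now on, sums run over positive odd integers unless stated otherwise. We need two known double Euler sums \cite{Ho,FS}:
\[
t_{4,2}=\sum_{m>n}\frac1{m^4n^2}=\frac{t_3^2-t_6}7,\qquad
\sum_{m,n}\frac1{m^3n(m+n)}=2t_5-t_2t_3 .
\]
The first term of (\ref{S}) gives $240t_1t_4^2+432t_2t_3t_4$. The next two give
\[
-240t_1t_4^2-96t_2t_3t_4-128t_3^3-672t_3(t_{4,2}+\tfrac12t_6).
\]
Since $t_2t_4=\frac54t_6$, these three terms add up to $180t_3t_6-224t_3^3$.

The last term of (\ref{S}) is $8(39t_1t_4^2+45t_2t_3t_4+4t_3^3-Z)$, where
\begin{align*}
Z&=\sum_{B>A+D}\Phi(B;A,D)+2\sum_{A>B+D}\Phi(B;A,-D)\\
&=\frac1{24}\int_{l_1,l_2>l_3>\varepsilon}\big\{16(p^3+q^3)-3pq(p+q)\big\}\prod_i\frac{dl_i}{2\sinh l_i}.
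\end{align*}
In the second line each inverse power has been written as a Laplace integral, with $p=(l_1-l_3)l_2$ and $q=(l_2-l_3)l_1$. The part $2(p^3+q^3)-3pq(p+q)$ is symmetric in $l_1,l_2,l_3$, so its integral is one third of the integral over the octant. It contributes $-3t_1t_4^2+3t_2t_3t_4-\frac43t_3^3$. In the remaining part $14(p^3+q^3)\to28p^3$, we integrate over all $l_2$ and subtract the region $l_2<l_3$. This contributes $42t_4(t_1t_4-2t_5+t_2t_3)-42\cT$, where
\[
\cT=\sum_{\substack{0<n_1<n_2<n_3\\ n_1,n_3\ {\rm odd},\ n_2\ {\rm even}}}\frac1{n_1^4\,n_2\,n_3^4}\approx0.00813033 .
\]
Thus $t_1$ cancels, and $S=-\frac{544}3t_3^3+180t_3t_6+672t_4t_5+336\cT$. Restoring $k$ and $L$, we obtain
\be\label{cyl}
\boxed{\begin{gathered}
\frac M{k\cA}=1-u-\frac32u^2-\alpha u^3+\dots,\qquad u=\frac{7\zeta(3)}{\pi kL^3},\\
\alpha=\frac{49}{16}+\frac{9\,(15t_3t_6+56t_4t_5+28\cT)}{128\,t_3^3}\approx7.48013
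\end{gathered}}
\ee
The terms through $u^2$ agree with Eq.~(1.16) of \cite{TW}. The resummation of bubble graphs in that paper gives $4$ in place of $\alpha$, so it misses almost half of the three-loop term. To the accuracy shown, $\alpha$ equals $\frac{13}4+315t_9/(64t_3^3)$, which has the form anticipated in \cite{TW}. We have not proved this last equality and do not use it.

Next we consider the square torus $g_{ab}=R^2\delta_{ab}$ in a magnetic field. The saddle in (\ref{V}) is $w_a=0$, so
\be\label{mag}
V=\sqrt{M(R)^2+k^2h^2}=k\sqrt{R^4+h^2}-\frac{\mu R}{\sqrt{R^4+h^2}}+O(1/k).
\ee
From (\ref{M12}), $\mu=\frac2\pi\zeta(\frac32)\beta(\frac32)(3+\sqrt2)$ for one twisted cycle, and $\mu=\frac2\pi\zeta(\frac32)\beta(\frac32)(8-2\sqrt2)$ for two. Here $\beta$ is the Dirichlet beta function. This reproduces Eq.~(27) of \cite{BGNO} and corrects the constants in Eq.~(29) there.

The one-loop truncation of (\ref{mag}) has a minimum at $2kR^3=\mu(h^2-R^4)/(h^2+R^4)$. For large $h$ this looks reliable, since the one-loop term is small compared with $kh$. However, (\ref{mag}) shows that the stationary points of the full potential are those of $M^2$, whatever the value of $h$. At the one-loop minimum $kR^3<\mu/2$, so the one-loop term in $M$ is more than twice the classical term. No choice of $h$ brings this minimum within the range of the loop expansion.

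Now take the electric background $e_1=e_2=e$, $h=0$. Then $V_1=M_1(\tilde g)$, and through one loop
\begin{multline}\label{el}
V=kR\sqrt{R^2+2e^2}\\
-\frac{8\sqrt2}{\pi\sqrt{R^2+2e^2}}\sum_{n\in\Lambda_-}
\left\{(n_1+n_2)^2+\frac{R^2(n_1-n_2)^2}{R^2+2e^2}\right\}^{-3/2}.
\end{multline}
The sum runs over $n\in{\bf Z}^2$ with $2({\rm g}_1n_1+{\rm g}_2n_2)$ odd. It is the Poisson resummation of the mode sum in Eq.~(36) of \cite{BGNO}. The classical term increases with $R$. The prefactor of the sum decreases in magnitude, and each term of the sum is positive and non-increasing. Hence (\ref{el}) is strictly increasing for all $R>0$, for every $k>0$, every $e$ and every twist. The minimum reported in \cite{BGNO} does not exist.

Finally, take a general torus $g_{ab}=R^2\bar g_{ab}$ with both fields. Since (\ref{V}) is stationary in $w_a$,
\be
R\frac{dV}{dR}=\frac1{\cH}\left(2M\,g_{ab}\frac{\partial M}{\partial\tilde g_{ab}}+k^2h^2w^2\right).
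\ee
Classically $M>0$ and $\partial M/\partial\tilde g_{ab}$ is positive definite. As long as the loop corrections are too small to change these two signs, $dV/dR>0$. This holds for all real $e_a$ and $h$, and also for a subcritical Lorentzian electric field with $h=0$. These backgrounds therefore do not stabilize the twisted toroidal D2-brane in the perturbative regime. Whether a minimum exists where the quantum corrections to the tension are of order one remains open.

\end{document}
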